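\documentclass[10pt]{amsart}
\usepackage{latexsym, amsmath, amssymb}

\newcommand{\newsection}[1]
{\section{#1}\setcounter{theorem}{0} \setcounter{equation}{0}
\par\noindent}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{{\mathbb R}}
\newcommand{\ang}{{\not\negmedspace\nabla}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\K}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\Xo}{{X_\omega}}
\renewcommand{\S}{{\mathbb{S}}}

\begin{document}

\title[Optimal localized energy estimates on Schwarzschild space-times]
{Optimal weights in localized energy estimates for wave equations on
Schwarzschild space-times of all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

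\begin{abstract}
We determine all radial weights for which a localized energy estimate
holds on the $(1+n)$-dimensional hyperspherical Schwarzschild
space-time, $n\ge 3$, and we find the best constant up to a factor
depending only on $n$. The obstructions are the null geodesics and two
static solutions. For bounded weights, the condition at the photon
sphere is a Dini condition. We prove the matching inhomogeneous
estimate, and we show that the geodesic criterion is false for
continuous weights which are not radial.
\end{abstract}

\maketitle

\newsection{Introduction}
A localized energy estimate bounds a weighted space-time $L^2$ norm of
a wave and its gradient by the initial energy. On curved backgrounds
such a bound is the usual first step toward Strichartz estimates,
pointwise decay and nonlinear existence theorems. What it yields
depends on how large the weight is allowed to be.

On Minkowski space-time, Morawetz \cite{M} controlled the angular
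derivatives with the weight $r^{-1}$, and the full gradient can be
controlled with the weight $\la r\ra^{-1-\varepsilon}$; see, e.g.,
\cite{KSS}. For radial weights there is a complete answer.
Barcel\'o, Ruiz and Vega \cite{BRV} showed that the weighted $L^2$
estimates for the Helmholtz equation hold exactly when the integrals of
the weight over lines are bounded. See also \cite{CSV}. The
Mizohata--Takeuchi conjecture predicted such a criterion for all
weights. It was disproved by Cairo \cite{Cairo}, and stronger
counterexamples appear in \cite{CZ}, \cite{CGKOZZ}.

On Schwarzschild space-times, null geodesics are trapped on the photon
sphere $r=r_{ps}$, and the weight must degenerate there
\cite{Ralston}, \cite{Sb}. Estimates for $n=3$ were proved in
\cite{BS}, \cite{BSt}, \cite{DR}, \cite{MMTT}, and for $n\ge 4$ by Laul
and Metcalfe \cite{LM} and Schlue \cite{Schlue}. Short proofs for
$n=3,4$ are given in \cite{HMV}, and extensions to slowly rotating
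black holes in \cite{TT}, \cite{LMTT}. The weight that the multiplier
method produces vanishes like $(r-r_{ps})^2$. The best radial weight
that we know of is due to Marzuola, Metcalfe, Tataru and Tohaneanu
\cite{MMTT}. For $n=3$ they obtained $(1-\log|1-r_{ps}/r|)^{-2}$, as a
consequence of a microlocal estimate. See also \cite{ST}.

In this article we replace the particular weights of \cite{LM} by a
necessary and sufficient condition, valid for every $n\ge 3$. It
applies at once to the photon sphere, the event horizon and infinity,
and it assumes no regularity or monotonicity of the weights.

The exterior of the hyperspherical Schwarzschild black hole \cite{T} is
$\R\times(r_s,\infty)\times\S^{n-1}$ with the line element
\[ds^2=-F\,dt^2+F^{-1}dr^2+r^2d\omega^2,\qquad
F=1-\Bigl(\frac{r_s}{r}\Bigr)^{n-2}.\]
Solutions of $\Box_g\phi=0$ conserve the energy
\[E[\phi](t)=\int_{\S^{n-1}}\int_{r_s}^\infty
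\Bigl[F^{-1}|\partial_t\phi|^2+F|\partial_r\phi|^2+|\ang\phi|^2\Bigr]
r^{n-1}\,dr\,d\omega .\]
Our solutions are complex valued, and their data lie in the completion
of $C_c^\infty\times C_c^\infty$ in the energy norm. Given measurable
functions $c=(c_t,c_r,c_\omega,c_0)$ from $(r_s,\infty)$ to
$[0,\infty)$, put
\begin{multline}\label{LEnorm}
\|\phi\|_{LE}^2=\int_0^\infty\int_{\S^{n-1}}\int_{r_s}^\infty
\Bigl[c_tF^{-1}|\partial_t\phi|^2+c_rF|\partial_r\phi|^2\\
+c_\omega|\ang\phi|^2+c_0|\phi|^2\Bigr]r^{n-1}\,dr\,d\omega\,dt .
\end{multline}
With $c_t=0$ this is the form of the norm in \cite{LM}. Let
$\K(c)\in[0,\infty]$ be the least constant such that
\begin{equation}\label{LEestimate}
\|\phi\|_{LE}^2\le \K(c)\,E[\phi](0)\qquad\text{whenever }\Box_g\phi=0.
\end{equation}

Let $V=F/r^2$, which has its maximum at
$r_{ps}=(n/2)^{1/(n-2)}r_s$. Let $x$ be the tortoise coordinate, with
$dx=dr/F$ and $x(r_{ps})=0$. On a null geodesic with impact parameter
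$b\ge0$, we have $|dx/dt|=v_b:=\sqrt{1-b^2V}$, and $\omega$ moves
along a great circle with angular speed $bV$. For a radial function
$a\ge0$ define
\[\|a\|_X=\sup_{b\ge0}\int_{\{b^2V<1\}}a\,\frac{dx}{v_b},\qquad
\|a\|_{\Xo}=\sup_{b\ge0}\int_{\{b^2V<1\}}a\,b^2V\,\frac{dx}{v_b}.\]
Up to a factor of two, $\|a\|_X$ is the supremum of $\int a\,dt$ over
the null geodesics not contained in the photon sphere. In
$\|a\|_{\Xo}$ the integrand is multiplied by the angular share of the
energy of the geodesic. We also set
\[\|a\|_S=r_s^{3-n}\int_{r_s}^\infty a\,(\log F)^2\,r^{n-1}dr
+\sup_{R\ge r_s}R^{3-n}\int_{r_s}^R a\,r^{n-1}dr .\]
These two terms test $a$ against the static solutions $\log F$ and $1$.

\begin{theorem}\label{thm1}
Let $n\ge3$, and put
\[[c]=\|c_t\|_X+\int_{r_s}^\infty c_r\,\frac{dr}{F}
+\|c_\omega\|_{\Xo}+\|c_0\|_S .\]
There is a constant $C$, depending only on $n$, such that
\[C^{-1}[c]\le \K(c)\le C\,[c].\]
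In particular, the localized energy estimate holds if and only if
$[c]<\infty$.
\end{theorem}

For weights that are $O(1/r)$ the suprema over $b$ can be evaluated.

\begin{corollary}\label{cor}
Suppose that $rc_t$ and $rc_\omega$ are bounded. Then
$\K(c)<\infty$ if and only if
\[\int_{r_s}^\infty\Bigl(\frac{r\,c_t}{|r-r_{ps}|}+c_r\Bigr)\frac{dr}{F}
+\int_{r_s}^{2r_{ps}}\frac{c_\omega}{|r-r_{ps}|}\,dr+\|c_0\|_S<\infty .\]
\end{corollary}

For example, let $r_s=1$, $\theta_0=\log(2+|x|^{-1})$ and
$\theta_\infty=\log(2+|x|)$. The weights
\[c_t=\frac{1}{\la x\ra(\theta_0\theta_\infty)^{1+\varepsilon}},\quad
c_r=\frac{1}{\la x\ra\theta_\infty^{1+\varepsilon}},\quad
c_\omega=\frac{1}{r\,\theta_0^{1+\varepsilon}},\quad
c_0=\frac{1}{F\la x\ra^{3}\theta_\infty^{1+\varepsilon}}\]
are admissible for $\varepsilon>0$, and none of them is admissible for
$\varepsilon=0$. For $n\ge4$ the logarithm in $c_0$ may be dropped at
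infinity. Thus at the photon sphere the exponent $2$ of the logarithm in
\cite{MMTT} can be lowered to any number greater than $1$, but not to
$1$. At the horizon \cite{LM} has $c_r\approx|x|^{-2}$ and
$Fc_0\approx|x|^{-4}$, while the thresholds are $|x|^{-1}$ and
$|x|^{-3}$.

The class $X$ is also the right one for forcing terms. For a radial
weight $w\ge0$, let
\[\|G\|_{LE^*_w}^2=\int_0^\infty\int_{\S^{n-1}}\int_{r_s}^\infty
\frac{F}{w}\,|G|^2\,r^{n-1}\,dr\,d\omega\,dt,\]
with the convention that $0/0=0$.

\begin{theorem}\label{thm2}
Let $n\ge3$ and $0<\|w\|_X<\infty$. If $\Box_g\phi=G$, where
$G\in L^2$ has compact support and $[c]<\infty$, then
\begin{align*}
\sup_{t\ge0}E[\phi](t)&\lesssim E[\phi](0)+\|w\|_X\|G\|_{LE_w^*}^2,\\
\|\phi\|_{LE}^2&\lesssim [c]\Bigl(E[\phi](0)+\|w\|_X\|G\|_{LE_w^*}^2\Bigr).
\end{align*}
Conversely, if $w$ is any radial weight such that
$\sup_tE[\phi](t)\le C_0\|G\|^2_{LE^*_w}$ for all such solutions with
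vanishing data, then $\|w\|_X\lesssim C_0$.
\end{theorem}

Here and below, implicit constants depend only on $n$ unless we say
otherwise. It is natural to ask if the geodesic criterion holds for all
weights, radial or not. It does not.

\begin{theorem}\label{thm3}
For each $n\ge3$ there is a continuous, compactly supported function
$c_t(r,\omega)\ge0$ such that $\int c_t\,dt$ is bounded uniformly over
all null geodesics, but \eqref{LEestimate} fails with this $c_t$ and
$c_r=c_\omega=c_0=0$.
\end{theorem}

No such example is H\"older continuous. Bounded geodesic integrals force
a continuous weight to vanish on the photon sphere. A H\"older weight of
compact support is then dominated by one to which Corollary \ref{cor}
applies.

After separation of variables, the upper bounds reduce to an estimate
for an ordinary differential equation. Away from the turning points it
follows from monotonicity (Section 2). Near them we combine a
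Liouville--Green energy \cite{Olver} with an elliptic estimate (Section
3). This division is that of \cite[Section 3]{MMTT}, which is the
closest precedent for our argument. The new point is that every
weighted integral is compared with the integral along a suitable null
geodesic, uniformly in the frequencies and in the position of the
turning point. We return to the wave equation in the manner of Kato
\cite{Kato} in Section 4. Section 5 contains the lower bounds and the
proof of Corollary \ref{cor}, and Section 6 contains the proof of
Theorem \ref{thm3}.

As in \cite{LM}, we work with the conserved energy. We do not treat
rotating black holes, nor the stronger estimates at the horizon that
the red shift gives for a nondegenerate energy.

\newsection{Separation of variables and the basic bounds}
By scaling we may take $r_s=1$. Write $y=r^{-(n-2)}$ and $k=(n-1)/2$,
and let primes denote derivatives in $x$. For $x\le0$ we have
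$r\approx1$ and $V\approx F\approx e^{(n-2)x}$. For $x\ge0$ we have
$r\approx\la x\ra$ and $V\approx r^{-2}$. Moreover $V'=-(2-ny)V/r$.
As a function of $y\in[0,1]$, the quantity $1-V/V(0)$ has a double zero
at $y=2/n$ and no other zero. Hence
\begin{equation}\label{V}
r^2(V')^2\approx V^2\Bigl(1-\frac{V}{V(0)}\Bigr),\qquad
r^2|V''|\lesssim V .
\end{equation}

Since the weights are radial, the squared norms in Theorems \ref{thm1}
and \ref{thm2} are sums over an orthonormal basis of spherical
harmonics. Let $Y$ be such a harmonic, of degree $\ell$, and let
$\lambda^2=\ell(\ell+n-2)$. If $\phi=r^{-k}\psi(t,x)Y$ and
$r^kF\,\Box_g\phi=f(t,x)Y$, then
\begin{equation}\label{sep}
-\partial_t^2\psi+\psi''-W\psi=f,\qquad W=(A+By)V,
\end{equation}
where $A=\lambda^2+k(k-1)$ and $B=k^2$. In these variables
\[E[\phi]=\int|\partial_t\psi|^2+|\psi'|^2+W|\psi|^2\,dx,\qquad
\|\Box_g\phi\|_{LE^*_w}^2=\iint\frac{|f|^2}{w}\,dx\,dt .\]

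We record some properties of $W$, all uniform in $\ell$. The logarithm
of $W=y^{2/(n-2)}(1-y)(A+By)$ is strictly concave in $y$. So $W$
increases up to a point $x_\ell$ and decreases afterwards. Also
$W\in L^1$, $|W'|\lesssim W$ and $W(x_\ell)\gtrsim1$. If $n=3$ and
$\ell=0$, then $W=V/r$. In all other cases $AV\le W\le4AV$. It follows
that if $I$ is an interval on which $\max W\le4\min W$, then $V$ and $r$
vary by bounded factors on $I$, and
\begin{equation}\label{dyadic}
|I|\lesssim\min_I r,\qquad \int_Ia\,dx\lesssim\|a\|_{\Xo}.
\end{equation}
For the last bound, take $b^{-2}=2\max_IV$. Note also that
$\|a\|_{\Xo}\le\|a\|_X$ and $\int a\,dx\le\|a\|_X$.

Fix $\tau>0$, put $Q=\tau^2-W$, and consider
\begin{equation}\label{ode}
u''+Qu=f,\qquad f\in L^1(\R).
\end{equation}
As $W\in L^1$, variation of parameters gives
\[u=\alpha_\pm e^{\pm i\tau x}+\beta_\pm e^{\mp i\tau x}+o(1)
\quad\text{as }x\to\pm\infty,\]
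with the corresponding expansion of $u'$. We set
\[\Phi=\sum_\pm\lim_{x\to\pm\infty}\bigl(|u'|^2+\tau^2|u|^2\bigr)
=2\tau^2\sum_\pm\bigl(|\alpha_\pm|^2+|\beta_\pm|^2\bigr).\]
The stationary form of \eqref{LEnorm} is
\[\cL_\tau(u)=\int\Bigl[c_t\tau^2|u|^2+c_r\Bigl|u'-\frac{kF}{r}u\Bigr|^2
+c_\omega\lambda^2V|u|^2+c_0F|u|^2\Bigr]dx .\]

\begin{proposition}\label{prop}
Let $\|w\|_X\le1$, let $u$ solve \eqref{ode}, and suppose that
$N^2:=\Phi+\int|f|^2w^{-1}dx$ is finite. Then
$\cL_\tau(u)\lesssim[c]N^2$, uniformly in $\tau$ and $\ell$.
\end{proposition}

Taking real and imaginary parts, we may assume that $u$ and $f$ are
real. By the Schwarz inequality, $\|f\|_1\le N$. Let
\[S_j=\{2^j\tau^2\le W\le2^{j+1}\tau^2\},\qquad Z=S_{-1}\cup S_0 .\]
Each of these sets consists of at most two compact intervals. We shall
show that
\begin{gather}
|u'|\lesssim N\quad\text{and}\quad |Q|u^2\lesssim N^2
\text{ where }Q\ge0,\label{b1}\\
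|u|\lesssim N\la x\ra,\label{b2}\\
\sum_{j\ne-1,0}\max_{S_j}Wu^2\lesssim N^2\quad\text{and}\quad
\tau^2u^2\lesssim N^2\text{ on }S_j,\ j\neq-1,0,\label{b3}\\
\tau^2\int_Zau^2\,dx\lesssim\|a\|_{\Xo}N^2
\quad\text{for every }a\ge0.\label{b4}
\end{gather}
The first bound in \eqref{b1} is claimed on all of $\R$.

These imply the proposition. For the $c_t$ term, use \eqref{b4} on $Z$,
and use \eqref{b3} and $\int c_t\,dx\le\|c_t\|_X$ elsewhere. For the
$c_r$ term, use \eqref{b1}, \eqref{b2} and $F\la x\ra\lesssim r$. For the
$c_\omega$ term, note that $\lambda^2V\le W$, and use \eqref{b4} on $Z$
and \eqref{dyadic}, \eqref{b3} elsewhere.

It remains to bound $\int c_0u^2\,dr$. Where $x\le1$ we have
$\la x\ra\approx|\log F|$, so \eqref{b2} suffices. Where $x\ge1$ and
$n=3$, \eqref{b2} suffices again, because
$\int c_0r^2dr\le\|c_0\|_S$. Where $x\ge1$ and $n\ge4$, we have
$W\gtrsim r^{-2}$. Then \eqref{b3}, and \eqref{b2} for $j=-1,0$, give
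\[\sum_j\max_{S_j\cap\{x\ge1\}}r^{-2}u^2\lesssim N^2 .\]
As $r$ varies by a bounded factor on $S_j\cap\{x\ge1\}$, the integral of
$c_0r^2\,dr$ over this set is $\lesssim\|c_0\|_S$. This completes the
reduction.

\medskip
\noindent{\em Proof of \eqref{b1}:} Let $D=\|u'\|_\infty$, which is
finite, and let $e=(u')^2+Qu^2$. Then $e'=-W'u^2+2fu'$. Integrating from
$-\infty$ if $x\le x_\ell$ and from $+\infty$ otherwise, we find that
\begin{equation}\label{e}
e(x)\le\Phi+2D\|f\|_1 .
\end{equation}
This bounds $(u')^2$ where $Q\ge0$.

The set $J=\{Q\le0\}$ is a compact interval or is empty. Suppose that
$z\in J$ and $|u'(z)|>\|f\|_1$. After changing the signs of $u$ and $x$
if necessary, we have $u(z)\ge0$ and $u'(z)>0$. Move to the right of
$z$ in $J$. As long as $u'>0$ we have $u\ge0$, hence $u''\ge f$, hence
$u'\ge u'(z)-\|f\|_1>0$. So this inequality persists up to the endpoint
of $J$, where $Q=0$. Therefore
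$D\le(\Phi+2D\|f\|_1)^{1/2}+\|f\|_1$. This gives $D\lesssim N$, and
\eqref{e} gives the rest of \eqref{b1}.

\medskip
\noindent{\em Proof of \eqref{b2}:} If $Q$ has one sign on an interval
$I$, then integrating \eqref{ode} yields
\begin{equation}\label{min}
\min_I|u|\int_I|Q|\,dx\le2D+\|f\|_1\lesssim N .
\end{equation}
Let $I_2=[0,1]$. Since $yV\le W/(A+B)\le V$, there is a unit interval
$I_1$, depending only on $n$, with $4\max_{I_1}W\le\min_{I_2}W$. For
every $\tau$, either $Q\gtrsim1$ on $I_1$ or $-Q\gtrsim1$ on $I_2$. So
$|u|\lesssim N$ at some point of $I_1\cup I_2$, and \eqref{b2} follows
from \eqref{b1}.

\medskip
\noindent{\em Proof of \eqref{b3}:} For $j\le-2$ we have
$Q\ge\tau^2/2$ on $S_j$. Thus $\tau^2u^2\lesssim N^2$ and
$Wu^2\lesssim2^jN^2$ there. For $j\ge1$ we may assume that
$\Lambda^2:=W(x_\ell)\ge2\tau^2$. Since $|W'|\lesssim W$ and
$\Lambda\gtrsim1$, we have $-Q\ge\Lambda^2/4$ on an interval of length
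$\approx\Lambda^{-1}$ containing $x_\ell$. By \eqref{min} and
\eqref{b1}, $\Lambda^2u(x_\ell)^2\lesssim N^2$.

Let $\sigma$ be smooth, odd and increasing, with $|\sigma|\le1$. On $J$,
\[\bigl(\sigma(u)\,u'|u'|\bigr)'\ge2|Q|\,u\sigma(u)\,|u'|-2|f||u'| .\]
Integrating and letting $\sigma$ tend to the sign function, we obtain
$\int_J|Q||uu'|\,dx\lesssim N^2$. Next,
$(|Q|u^2)'=W'u^2+2|Q|uu'$ on $J$, and $|Q|u^2$ vanishes at the
endpoints of $J$. Integrating on each side of $x_\ell$ shows that
\begin{equation}\label{var}
\int_J|W'|u^2\,dx+\int_J\bigl|(|Q|u^2)'\bigr|\,dx\lesssim N^2 .
\end{equation}
In particular $|Q|u^2\lesssim N^2$ on $J$. On $S_j$ with $j\ge1$ we have
$\tau^2\le|Q|$ and $W\le2|Q|$. This proves the pointwise bound in
\eqref{b3}, and it handles the at most two values of $j$ for which
$x_\ell\in S_j$. For any other $j\ge1$, $W$ runs monotonically through
$[2^j\tau^2,2^{j+1}\tau^2]$ on each component $I$ of $S_j$. Hence
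$\min_I|Q|u^2\le2\int_I|W'|u^2\,dx$, and
\[\max_IWu^2\le4\int_I|W'|u^2\,dx+2\int_I\bigl|(|Q|u^2)'\bigr|\,dx .\]
By \eqref{var} these bounds can be summed.

\newsection{The turning points}
We now prove \eqref{b4}. Let $I$ be a component of $Z$, and put
$R=\min_Ir$ and $\mu=\tau R$. At an endpoint of $I$, $W$ equals
$\tau^2/2$ or $2\tau^2$. So by \eqref{b1} and \eqref{b3},
\begin{equation}\label{ends}
\tau^2u^2+(u')^2\lesssim N^2\quad\text{on }\partial I .
\end{equation}
Let $\mu_0$ be a large constant depending only on $n$, to be fixed
below. If $\mu\le\mu_0$, then $\tau|I|\lesssim1$ by \eqref{dyadic}.
Thus $\tau|u|\lesssim N$ on $I$, and \eqref{b4} on $I$ follows from
\eqref{dyadic}. From now on, $\mu>\mu_0$.

We compare $Q$ with the geodesic of impact parameter
$b=\sqrt A/\tau$. Write
\[Q=\tau^2q-P,\qquad q=1-b^2V,\qquad 0\le P=ByV\le BR^{-2}.\]
If $\mu_0^2\ge6B$, then $1/3\le b^2V\le2$ on $I$, and $|q|\ge1/2$ on
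$\partial I$. The function $q$ decreases for $x\le0$ and increases for
$x\ge0$. Let $\eta=1-(b^2V(0))^{-1}\in[-2,1)$. By \eqref{V}, on $I$ we
have
\begin{equation}\label{q}
R^2(q')^2\approx\eta+(1-\eta)q,\qquad R^2|q''|\lesssim1 .
\end{equation}
It follows that
\begin{equation}\label{sub}
|\{x\in I:|q|\le s\}|\lesssim Rs\,(|\eta|+s)^{-1/2},\qquad s>0 .
\end{equation}
Indeed, for $s\ge1/12$ this is \eqref{dyadic}. For smaller $s$, use $q$
as the variable of integration on each side of $x=0$. If
$|\eta|\ge6s$, then $R|q'|\approx|\eta|^{1/2}$ on the set in question.
If $|\eta|<6s$, then $1-\eta\ge1/2$, and the integral of
$(\eta+(1-\eta)q)^{-1/2}$ over the relevant range is $\lesssim\sqrt s$.

The width of the transition region is measured by
\[\delta=L\bigl(|\eta|^{1/3}\mu^{-2/3}+\mu^{-1}\bigr),\qquad L\ge1 .\]
We have $|\eta|\le L^{-3}\mu^2\delta^3$ and $1\le L^{-2}\mu^2\delta^2$.
So \eqref{q} gives $R^2(q')^2\lesssim L^{-2}\mu^2\delta^2|q|$ where
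$|q|\ge\delta$. We fix $L$, depending only on $n$, so that
\begin{equation}\label{slow}
|q'|\le\tau\delta|q|^{1/2}\quad\text{on }I\cap\{|q|\ge\delta\}.
\end{equation}
We then fix $\mu_0$ so that $\delta\le1/4$. Note that
\begin{equation}\label{delta}
\mu\delta\ge1,\qquad\mu^2\delta^3\lesssim|\eta|+\delta .
\end{equation}

The weight enters only through the following bound. For
$-1\le s\le0$, write $q-s=(1-s)(1-b_s^2V)$ with $b_s^2=b^2/(1-s)$.
Since $b_s^2V\ge1/6$ on $I$, the definition of $\|a\|_{\Xo}$ gives
\begin{equation}\label{abel}
\int_{I\cap\{q>s\}}\frac{a\,dx}{\sqrt{q-s}}\lesssim\|a\|_{\Xo}.
\end{equation}
We estimate $u$ in two regions.

\medskip
\noindent{\bf\em Case 1:} $I_+=I\cap\{q\ge-\delta\}$.

Let $p=\max(q,\delta)$ and $\rho=(\tau\sqrt p)^{-1}$. Then
\begin{equation}\label{ints}
\int_{I_+}ap^{-1/2}\,dx\lesssim\|a\|_{\Xo},\qquad
\int_{I_+}p^{-3/2}\,dx\lesssim\frac R\delta .
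\end{equation}
The first bound is \eqref{abel} with $s=-\delta$, since
$q+\delta\le2p$. The second follows from \eqref{sub} by a dyadic
decomposition in $p$. Consider
\[\cE=\rho(u')^2+\rho^{-1}u^2-\rho'uu'.\]
By \eqref{slow}, $|\rho'|\le1/2$, and so
$\cE\approx\rho(u')^2+\rho^{-1}u^2$. In particular $\cE$ changes by a
bounded factor at a point where $q=\delta$, where $\rho'$ jumps. Away
from these points, of which there are at most two, \eqref{ode} gives
\[\cE'=-\rho''uu'+(2\rho u'-\rho'u)\bigl(f+(\rho^{-2}-Q)u\bigr).\]
Here $\rho^{-2}-Q=P$ where $q\ge\delta$, and
$0\le\rho^{-2}-Q\le2\rho^{-2}+P$ where $|q|\le\delta$. Therefore
\begin{equation}\label{gron}
|\cE'|\lesssim\bigl(|\rho''|+\rho P+\rho^{-1}\mathbf 1_{\{|q|\le\delta\}}
\bigr)\cE+\rho^{1/2}|f|\,\cE^{1/2}.
\end{equation}

The coefficient of $\cE$ has bounded integral over $I_+$. To see this,
use \eqref{q}, \eqref{slow} and $p\le1$ to get
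\[|\rho''|+\rho P\lesssim
\frac{\delta|q'|}{q^2}\mathbf 1_{\{q\ge\delta\}}
+\frac{1}{\tau R^2p^{3/2}} .\]
The first term has integral at most $2$. The second has integral
$\lesssim(\mu\delta)^{-1}\le1$ by \eqref{ints}. Also, by \eqref{sub} and
\eqref{delta},
\[\int_{I\cap\{|q|\le\delta\}}\rho^{-1}dx
\lesssim\mu\delta^{3/2}(|\eta|+\delta)^{-1/2}\lesssim1 .\]
For the forcing term, \eqref{ints} with $a=w$ yields
\[\int_{I_+}\rho^{1/2}|f|\,dx\le N\Bigl(\int_{I_+}w\rho\,dx\Bigr)^{1/2}
\lesssim\tau^{-1/2}N .\]

From any point of $I_+$ we can reach an endpoint of $I$ along an
interval on which $q$ increases. At that endpoint $q\ge1/2$, and
$\cE\lesssim N^2/\tau$ by \eqref{ends}. Gronwall's inequality for
$\cE^{1/2}$, applied on this interval, gives
\begin{equation}\label{wkb}
\tau^2p^{1/2}u^2+p^{-1/2}(u')^2\lesssim N^2\quad\text{on }I_+ .
\end{equation}
With \eqref{ints}, this proves
$\tau^2\int_{I_+}au^2\,dx\lesssim\|a\|_{\Xo}N^2$.

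\medskip
\noindent{\bf\em Case 2:} $I_-=I\cap\{q\le-\delta\}$.

If this set is not empty, it is an interval $[z_1,z_2]$. Each $z_i$
either satisfies $q(z_i)=-\delta$ or belongs to $\partial I$. By
\eqref{wkb} or \eqref{ends},
\begin{equation}\label{zi}
\tau^2|q|^{1/2}u^2+\tau|uu'|\lesssim N^2\quad\text{at }z_1,\ z_2 .
\end{equation}
Let
\[M=\tau\int_{I_-}(u')^2+\tau^2|q|u^2\,dx ,\]
and note that $2\tau^2\int_{I_-}|q|^{1/2}|uu'|\,dx\le M$. By
\eqref{slow}, $|(|q|^{1/2})'|\le\tau|q|$ on $I_-$. So the total
variation of $\tau^2|q|^{1/2}u^2$ on $I_-$ is $\lesssim M$, and
\begin{equation}\label{sup}
\tau^2|q|^{1/2}u^2\lesssim N^2+M\quad\text{on }I_- .
\end{equation}

Let $z$ be the point of $I_-$ at which $q$ is least. For
$x\in[z_1,z]$, we have $0<q-q(x)\le|q(x)|$ on $[z_1,x)$. Applying
\eqref{abel} with $s=q(x)$, that is, with the geodesic which turns at
$x$, we find that
\[\Omega(x):=\int_{z_1}^xa\lesssim\|a\|_{\Xo}|q(x)|^{1/2}.\]
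Now $\int_{z_1}^zau^2=\Omega(z)u(z)^2-2\int_{z_1}^z\Omega uu'$, and the
interval $[z,z_2]$ is treated symmetrically. Using \eqref{sup}, we
obtain
\begin{equation}\label{trace}
\tau^2\int_{I_-}au^2\,dx\lesssim\|a\|_{\Xo}(N^2+M).
\end{equation}

To bound $M$, multiply \eqref{ode} by $\tau u$ and integrate over $I_-$.
Since $-Q\ge\tau^2|q|$ there, \eqref{zi} and \eqref{trace} with $a=w$
give
\[M\lesssim N^2+\tau\int_{I_-}|fu|\,dx\lesssim N^2+N(N^2+M)^{1/2}.\]
Hence $M\lesssim N^2$. Inserting this in \eqref{trace} completes the
proof of \eqref{b4}, and of Proposition \ref{prop}.

\newsection{The radiation condition and the time dependent estimates}
We first remove the outgoing amplitudes from Proposition \ref{prop}.
Normalize $\|w\|_X=1$. Integrating
$(\operatorname{Im}u'\bar u)'=\operatorname{Im}f\bar u$ gives
$\tau\sum_\pm(|\alpha_\pm|^2-|\beta_\pm|^2)
=\operatorname{Im}\int f\bar u\,dx$. Therefore
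\[\Phi\le4\tau^2\sum_\pm|\beta_\pm|^2
+2\Bigl(\int\frac{|f|^2}{w}dx\Bigr)^{1/2}
\Bigl(\tau^2\int w|u|^2dx\Bigr)^{1/2}.\]
The last factor is $\lesssim N$, by Proposition \ref{prop} with
$c=(w,0,0,0)$. After absorbing it, we conclude that for every $c$
\begin{equation}\label{stat}
\cL_\tau(u)\lesssim[c]\Bigl(\tau^2|\beta_+|^2+\tau^2|\beta_-|^2
+\int\frac{|f|^2}{w}\,dx\Bigr).
\end{equation}

We use two standard facts about $H=-\partial_x^2+W$ with $W$ positive,
bounded and integrable; see \cite[Chapter 5]{Y}.
\begin{itemize}
\item Let $e_\pm(x,\tau)$ solve \eqref{ode} with $f=0$, $\beta_\pm=1$ and
$\beta_\mp=0$. The map
$h\mapsto(2\pi)^{-1/2}(\int h\,\overline{e_+}\,dx,
\int h\,\overline{e_-}\,dx)$ is unitary from $L^2(\R)$ onto
$L^2(\R_+;\mathbb C^2)$, and it turns $H$ into multiplication by
$\tau^2$.
\item As $\varepsilon\downarrow0$, the operator
$-(H-(\tau+i\varepsilon)^2)^{-1}$ converges in norm from $L^2(I)$ to
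$H^1(I)$, for each $\tau>0$ and each compact interval $I$. The limit
sends $f$ to the solution of \eqref{ode} with $\beta_\pm=0$.
\end{itemize}

\medskip
\noindent{\em The upper bound in Theorem \ref{thm1}:} Let $\psi$ solve
\eqref{sep} with $f=0$. Suppose first that the transforms of its data
have compact support in $(0,\infty)$. Then
\[\psi=\frac1{\sqrt{2\pi}}\int_0^\infty
\bigl(e^{-it\tau}u^1_\tau+e^{it\tau}u^2_\tau\bigr)d\tau,\qquad
u^j_\tau=\sum_\pm h^j_\pm(\tau)e_\pm(\cdot,\tau),\]
and the energy is $2\sum_{j,\pm}\int\tau^2|h^j_\pm|^2d\tau$.
Plancherel's theorem in $t$ for each fixed $x$, followed by
\eqref{stat}, gives
\[\|\phi\|_{LE}^2\le\sum_{j=1}^2\int_0^\infty\cL_\tau(u^j_\tau)\,d\tau
\lesssim[c]\,E[\phi](0).\]
Such data are dense. Convergence in energy implies convergence of $\psi$
and its first derivatives in $L^2_{loc}$, so the general case follows
from Fatou's lemma. Summing over the spherical harmonics, we obtain
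$\K(c)\lesssim[c]$.

\medskip
\noindent{\em The estimates of Theorem \ref{thm2}:} By linearity we may
assume that the data vanish. Extend $\psi$ and $f$ by zero to $t<0$. The
homogeneous estimate, with $c_r$ and $c_0$ equal to the characteristic
function of a compact interval $I$, and Duhamel's formula show that
$\psi\in L^2(\R;H^1(I))$. For $\operatorname{Im}\zeta>0$ the transform
$\hat\psi(\zeta)=\int e^{i\zeta t}\psi\,dt$ equals
$-(H-\zeta^2)^{-1}\hat f(\zeta)$. Let $\zeta$ approach the real axis.
For almost every $\tau>0$, $\hat\psi(\tau)$ is the solution of
\eqref{ode} with forcing term $\hat f(\tau)$ and $\beta_\pm=0$. For
$\tau<0$ the same is true of the complex conjugates, with $|\tau|$ in
place of $\tau$. So \eqref{stat} and Plancherel's theorem yield
$\|\phi\|_{LE}^2\lesssim[c]\|G\|_{LE_w^*}^2$. The case $c=(w,0,0,0)$ then
gives
\[\sup_tE[\phi](t)\le2\iint|f||\partial_t\psi|\,dx\,dt
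\lesssim\|G\|^2_{LE^*_w}.\]

\newsection{Lower bounds and the Dini condition}
The lower bounds for the three derivative terms come from geometric
optics, as in \cite{Ralston}, \cite{Sb}. The lower bound for $c_0$ comes
from the static solutions.

\medskip
\noindent{\em The derivative terms:} Fix $b>0$ and an interval
$I=[x_1,x_2]\subset\{b^2V<1\}$. By monotone convergence, it is enough to
consider bounded weights supported in $I$, with $c_0=0$. Write $v=v_b$.
On the component of $\{b^2V<1\}$ that contains $I$, choose $S$ and
$\sigma$ with $S'=v$, $\sigma'=1/v$ and $\sigma(x_1)=\varepsilon$. Let
$\chi\in C_c^\infty(-\varepsilon,\varepsilon)$ be real with
$\|\chi\|_2=1$, let $T=\sigma(x_2)+\varepsilon$, and set
\[\tilde\psi=v^{-1/2}\chi(t-\sigma(x))\,e^{i\tau(S(x)-t)},\qquad
\tau=\lambda/b .\]
If $\varepsilon$ is small, then $\tilde\psi$ is supported in a fixed
compact subset of that component for $0\le t\le T$.

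When $\tilde\psi$ is inserted in \eqref{sep}, the terms of order
$\tau^2$ and $\tau$ cancel. The error is $O(1)$ in $L^2$ as
$\ell\to\infty$, with a constant that depends on $b$, $I$ and $\chi$.
Hence the homogeneous solution $\psi$ with the same data differs from
$\tilde\psi$ by $O(1)$, in energy and in $L^2$, on $[0,T]$. Its energy is
$2\tau^2+O(\tau)$. Since $\int_0^T\chi(t-\sigma(x))^2dt=1$ for $x\in I$,
the corresponding solutions $\phi_\ell$ satisfy
\begin{equation}\label{go}
\liminf_{\ell\to\infty}\frac{\|\phi_\ell\|_{LE}^2}{E[\phi_\ell](0)}
\ge\frac12\int_I\bigl(c_t+v_b^2c_r+b^2Vc_\omega\bigr)\frac{dx}{v_b}.
\end{equation}
The set $\{b^2V<1\}$ has at most two components, and $b=0$ is reached by
Fatou's lemma. Thus each of $\|c_t\|_X$, $\int c_r\,dx$ and
$\|c_\omega\|_{\Xo}$ is at most $4\K(c)$.

\medskip
\noindent{\em The lower order term:} Let $\phi_*$ be $1$ or $\log F$,
each of which solves $\Box_g\phi_*=0$. Let
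$\chi\in C_c^\infty(-3,3)$ equal $1$ on $[-2,2]$. For $R\ge1$, solve the
wave equation with data $(\chi(x/R)\phi_*,0)$. By finite speed of
propagation, the solution equals $\phi_*$ for $|x|\le R$ and
$0\le t\le R$. Its energy is $O(R^{n-2})$ if $\phi_*=1$. It is $O(R)$ if
$\phi_*=\log F$, since $(\log F)'=(n-2)r^{1-n}$. Therefore
\[\int_{|x|\le R}c_0\,r^{n-1}dr\lesssim R^{n-3}\K(c),\qquad
\int_{|x|\le R}c_0(\log F)^2r^{n-1}dr\lesssim\K(c).\]
Let $R\to\infty$ in the second bound. The result also controls
$\int_{x\le0}c_0r^{n-1}dr$, and so $\|c_0\|_S\lesssim\K(c)$. This
completes the proof of Theorem \ref{thm1}.

\medskip
\noindent{\em The converse in Theorem \ref{thm2}:} Let $\Box_g\phi=0$.
Let $w_m=\min(w,m)\mathbf 1_{\{|x|\le m\}}$, and let $\tilde\phi$ have
vanishing data and forcing term
$G=\mathbf 1_{[0,m]}(t)\,w_mF^{-1}\partial_t\phi$. Put
\[\Theta=\int_0^m\int\int w_mF^{-1}|\partial_t\phi|^2\,r^{n-1}
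\,dr\,d\omega\,dt<\infty .\]
Then $\|G\|_{LE^*_w}^2\le\Theta$, and the energy inner product of
$\tilde\phi$ and $\phi$ at time $m$ is $-\Theta$. Hence
$\Theta^2\le C_0\Theta\,E[\phi](0)$. Letting $m\to\infty$ gives
$\K(w,0,0,0)\le C_0$, and so $\|w\|_X\lesssim C_0$.

\medskip
\noindent{\em Proof of Corollary \ref{cor}:} Let $b_*=V(0)^{-1/2}$ and
$v_*=v_{b_*}\approx|r-r_{ps}|/r$. Necessity follows by taking $b=b_*$ in
the definitions of the two norms.

For sufficiency, consider the set $\{0<v_b<v_*/2\}$, which is empty
unless $\gamma:=b_*^2/b^2<1$. We have $v_*^2=1-\gamma+\gamma v_b^2$. So
on this set $3v_b^2<1-\gamma\le v_*^2$ and $b^2V\approx1$. By \eqref{V},
$|(v_b^2)'|\approx v_*/r$ there, and therefore
\[\int_{\{0<v_b<v_*/2\}}\frac{dx}{rv_b}
\approx\int_{\{0<v_b<v_*/2\}}\frac{|dv_b|}{v_*}\lesssim1 .\]
On the rest of $\{b^2V<1\}$ we have $1/v_b\le2/v_*$. This proves that
\begin{equation}\label{dini}
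\|a\|_X\lesssim\int a\,\frac{dx}{v_*}+\sup ra .
\end{equation}
In the region $|x|\ge1$ we have $v_*\approx1$ and $V/r\approx|V'|$, and
$\int_{\{b^2V<1\}}b^2|V'|\,dx\le2$. So the same splitting gives
\[\|a\|_{\Xo}\lesssim\int_{|x|\le1}a\,\frac{dx}{v_*}+\sup ra .\]
The corollary now follows from Theorem \ref{thm1}.

\newsection{Weights which are not radial}
We put the weight where a superposition of many waves is unusually
large, on a set which no geodesic visits too often. This idea is taken
from Cairo's example \cite{Cairo}. In place of her lattice construction
we use a Gaussian random spherical harmonic, which produces a bounded
weight.

\begin{lemma}\label{lem}
For each $M\ge1$ there is $\varepsilon\in(0,1)$ with the following
property. For all large $\ell$ there are a real spherical harmonic
$Y\ne0$ of degree $\ell$ and a smooth function $a:\S^{n-1}\to[0,1]$ such
that the mean of $a$ over every great circle is at most $2\varepsilon$,
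and
\[\int aY^2\,d\omega\ge\frac{M\varepsilon}{4}\int Y^2\,d\omega .\]
\end{lemma}

\begin{proof}
Let $Y_1,\dots,Y_d$ be a real orthonormal basis of the harmonics of
degree $\ell$, for the normalized measure. Here $d\approx\ell^{n-2}$. Set
$Y=d^{-1/2}\sum\xi_iY_i$, where the $\xi_i$ are independent standard
Gaussians. The addition theorem and Laplace's integral \cite{Mu} state
that $\sum_iY_i(\omega)Y_i(\omega')=d\,P_\ell(\omega\cdot\omega')$, where
$P_\ell(1)=1$ and
\[P_\ell(\cos\theta)=C_n\int_0^\pi(\cos\theta+i\sin\theta\cos\varphi)^\ell
\sin^{n-3}\varphi\,d\varphi .\]
Thus each $Y(\omega)$ is a standard Gaussian, $|Y|\le|\xi|$, and
$|P_\ell(\cos\theta)|\lesssim\min(1,\ell^{-1/2}|\sin\theta|^{-1})$.

Fix a smooth $\Psi:\R\to[0,1]$ with $|\Psi'|\le1$ which vanishes on
$[-\sqrt M,\sqrt M]$ but not identically. Put
$\varepsilon=\mathbb E\,\Psi(\xi_1)$ and $a=\Psi(Y)$. For a great circle
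$\Gamma$, let $m_\Gamma$ be the mean of $a$ over $\Gamma$, so that
$\mathbb E\,m_\Gamma=\varepsilon$. Let $U$ be the linear map
$\xi\mapsto Y|_\Gamma\in L^2(\Gamma)$. Then $UU^*$ is convolution with
$P_\ell(\cos\theta)$, whose $L^1$ norm is $O(\ell^{-1/4})$. Hence
$m_\Gamma$ is a Lipschitz function of $\xi$ with constant
$O(\ell^{-1/8})$.

A function of $\xi$ with Lipschitz constant $\kappa$ differs from its
mean by more than $s$ with probability at most $2e^{-s^2/2\kappa^2}$
\cite{Ledoux}. So $|m_\Gamma-\varepsilon|\le\varepsilon/4$ except with
probability $2\exp(-\varepsilon^2\ell^{1/4}/C)$. An $\ell^{-n}$-net of
great circles has size polynomial in $\ell$. For large $\ell$ we can
therefore choose $\xi$ so that this inequality holds on the whole net
and $|\xi|^2\le2d$. Bernstein's inequality on great circles gives
$|\nabla Y|\le\ell|\xi|\lesssim\ell^{n/2}$. Consequently
$|m_\Gamma-\varepsilon|\le\varepsilon/2$ for every $\Gamma$ when $\ell$
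is large.

Averaging over $\Gamma$, we see that the mean of $a$ over the sphere is
at least $\varepsilon/2$. Finally, $aY^2\ge Ma$, and the mean of $Y^2$ is
$|\xi|^2/d\le2$.
\end{proof}

\noindent{\em Proof of Theorem \ref{thm3}:} For $j\ge1$, let
$\varepsilon_j$ be given by Lemma \ref{lem} with $M=4^j$. Choose disjoint
intervals $I_j=[e^{-1/\varepsilon_j}x_j,x_j]\subset(0,1]$. Choose smooth
functions $0\le\chi_j\le1$, supported in $I_j$, with
$\int\chi_j\,dx/x\ge1/(2\varepsilon_j)$.

We apply \eqref{go} with $b=b_*$ and $c=(\chi_j,0,0,0)$, noting that
$v_*\approx x$ on $I_j$. For every large $\ell$ this gives a homogeneous
solution $\psi$ of \eqref{sep}, of unit energy, with
\[\int_0^\infty\int\chi_j|\partial_t\psi|^2\,dx\,dt
\gtrsim\varepsilon_j^{-1}.\]
Fix such an $\ell$ for which Lemma \ref{lem} also applies, and let $Y$
and $a_j$ be the functions that it provides. For the weight
$c_j=\chi_j(x)a_j(\omega)$, the solution $\phi=r^{-k}\psi Y$ shows that
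the constant in \eqref{LEestimate} is $\gtrsim4^j$.

On the other hand, $\int c_j\,dt\lesssim1$ along every null geodesic. If
$b\le b_*/2$, then $v_b\ge1/2$, and the geodesic crosses $I_j$ in
bounded time. Suppose that $b\ge b_*/2$ and that the geodesic meets
$I_j$. Then $b\approx1$, and its angular speed $bV$ is $\approx1$ while
$x\in I_j$. It lies over $I_j$ during at most two intervals of time,
whose total length is $\lesssim\varepsilon_j^{-1}$ by \eqref{dini}.
During these it winds $O(\varepsilon_j^{-1})$ times around a single great
circle, and each turn contributes $O(\varepsilon_j)$.

The function $c_t=\sum_j2^{-j}c_j$ is continuous and compactly
supported, and its integrals along null geodesics are uniformly bounded.
Since $c_t\ge2^{-j}c_j$, its constant in \eqref{LEestimate} is
$\gtrsim2^j$ for every $j$, and so it is infinite. \qed

\end{document}
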